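\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HS}{\mathrm{HS}}

\title{\bf A Mass Gap for Strongly Coupled Bosonic Matrix Theory from Stochastic Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variational treatments of bosonic BFSS Matrix theory replace the interaction among its $D$ matrices by an effective mass $m$. We prove error bounds for this replacement that are uniform in the rank $N$ and in the coupling, and that include the massless theory. For every $D\geq5$, the vacuum propagator lies between two explicit free propagators, and the size $R^2$ of the vacuum exceeds its Gaussian value by a factor between $1$ and $(D-1)/(D-4)$. For $D$ above an absolute constant, the gap of the Hamiltonian lies between $m/4$ and $m$ for all $N$, and the two-point function decays at the rate $m(1-o(1))$ as $D\to\infty$. In that range $R^2$ has neither a jump nor a divergent slope as a function of the coupling, even at large $N$. The proofs apply stochastic quantization to one matrix at a time, for which the Langevin equation is linear.
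\end{abstract}

\section{Introduction and highlights}\label{sec:intro}

Gravity emerges from a Yang-Mills theory when the rank and the coupling are both large. An approximation meant for holography therefore needs an error estimate that survives both limits. A basic test case is the bosonic part of the Banks-Fischler-Shenker-Susskind (BFSS) Matrix theory~\cite{BFSS}, with Hamiltonian
\begin{equation}\label{eq:H}
H=\frac12\sum_{i=1}^D\Tr\left(P_i^2+\mu^2X_i^2\right)+V\ ,\qquad V=-\frac{g^2}{4}\sum_{i,j}\Tr\,[X_i,X_j]^2\ .
\end{equation}
The $X_i$ are traceless Hermitian $N\times N$ matrices. We write
\[
\lambda=g^2N\ ,\qquad n=N^2-1\ ,\qquad d=D-1\ .
\]
The effective coupling is $\lambda/\mu^3$, so $\mu=0$ is infinite coupling. We study the Euclidean vacuum two-point function in temporal gauge and the size of the vacuum,
\begin{equation}
G(\tau)=\frac1n\langle\Tr X_1(\tau)X_1(0)\rangle\ ,\qquad R^2=\frac1N\sum_i\langle\Tr X_i^2\rangle=\frac{Dn}{N}\,G(0)\ .
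\end{equation}

Heller and Sahakian~\cite{HS} computed these quantities at all couplings with a variational form of stochastic quantization~\cite{PW}. They assumed that $G$ is a free propagator, optimized its mass, and interpreted the bend in the resulting curve for $R^2$ as a phase transition. An effective mass also arises in the Gaussian approximation~\cite{KL} and in the $1/D$ expansion~\cite{HNT,MMM,Ydri}, and it describes lattice data well~\cite{FO}. Its Gaussian value is the positive root of
\begin{equation}\label{eq:m}
m^2=\mu^2+\frac{\lambda d}{m}\ .
\end{equation}
These approximations come without error bounds.

The strongest rigorous results come from the matrix bootstrap~\cite{HHK,LZ}; see~\cite{BDLSZ} for the supersymmetric theory. At $N=\infty$, Lin and Zheng~\cite{LZ} obtained very narrow numerical intervals for $R^2$ at $D=2$ and $D=9$ and selected couplings. Their analytic inequalities give $G(0)\geq1/2m$, but no upper bound when $\mu=0$. They also bound the gap to the adjoint sector from above. In the other direction, Simon's argument~\cite{Simon} shows that the spectrum is discrete at each $N$, without controlling the gap as $N$ grows. Gaps that are uniform in the number of variables usually come from convexity or positive curvature~\cite{BL,SZZ}, whereas $V$ is not convex and has flat directions. We know of no earlier lower bound on the gap that is uniform in $N$ at strong coupling.

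Our first result bounds the Fourier transform $\widetilde G(\omega)$ on both sides. It includes the BFSS value $D=9$.

\begin{theorem}\label{thm:G}
Let $D\geq5$, $N\geq2$, $g>0$ and $\mu\geq0$. Put
\[
\theta=\frac{D-4}{D-1}\ ,\qquad m_-^2=\mu^2+\theta^2\frac{\lambda d}{m}\ ,\qquad m_+^2=\mu^2+\frac{\lambda d}{m_-}\ .
\]
Then, for all real $\omega$,
\begin{equation}
\frac{1}{\omega^2+m_+^2}\leq\widetilde G(\omega)\leq\frac{1}{\omega^2+m_-^2}\ ,\qquad
1\leq\frac{R^2}{Dn/(2Nm)}\leq\frac{m}{m_-}\leq\frac{D-1}{D-4}\ .
\end{equation}
\end{theorem}

Our main result concerns the spectrum. Let $\Delta$ be the gap of $H$ acting on all wavefunctions, without the Gauss constraint. A lower bound on $\Delta$ then holds for gauge singlets and in every non-singlet sector. Let $\Delta_*\geq\Delta$ be the lowest excitation energy in the nontrivial representations of $O(D)$. These include all the states that contribute to $G$.

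\begin{theorem}\label{thm:gap}
For each $\epsilon\in(0,1)$ there is a $D_0$, depending only on $\epsilon$, such that for all $D\geq D_0$, $N\geq2$, $g>0$ and $\mu\geq0$,
\begin{equation}\label{eq:gap}
\frac m4\leq\Delta\leq m\ ,\qquad(1-\epsilon)\,m\leq\Delta_*\leq m\ .
\end{equation}
Moreover, for all $\tau$,
\begin{equation}\label{eq:decay}
\frac{e^{-m|\tau|}}{2m}\leq G(\tau)\leq\frac{e^{-(1-\epsilon)m|\tau|}}{2(1-\epsilon)m}\ ,
\end{equation}
and at fixed $N$ and $\mu$,
\begin{equation}\label{eq:slope}
0\leq1+3\,\frac{\partial\log R^2}{\partial\log\lambda}\leq\frac{64\,\mu^2}{m^2}\leq64\ .
\end{equation}
\end{theorem}

For a large but fixed number of matrices, the free propagator assumed in~\cite{HS} is thus justified at every coupling and every $N$. The gap never closes, and by~(\ref{eq:slope}) every large $N$ limit of $\log(R^2/N)$ is Lipschitz in $\log\lambda$.

There are two limitations. We have not computed $D_0$, and our proof of Theorem~\ref{thm:gap} does not reach $D=9$. Also, at the point $D=9$, $\mu=0$, $N=\infty$, the numerical interval of~\cite{LZ} is far narrower than that of Theorem~\ref{thm:G}, whose use is that it covers all ranks, couplings and frequencies.

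Section~\ref{sec:quant} sets up the stochastic evolution. Section~\ref{sec:two} derives Theorem~\ref{thm:G} from a Hardy inequality. Section~\ref{sec:mass} shows that the fluctuating mass matrix stays close to $m^2$ at large $D$, and Section~\ref{sec:gap} uses this to prove Theorem~\ref{thm:gap}. Section~\ref{sec:conc} discusses what remains open. Two random matrix estimates are proved in the Appendix.

\section{Stochastic quantization, one matrix at a time}\label{sec:quant}

Let $\g$ be the $n$-dimensional real space of traceless Hermitian matrices, with $|X|^2=\Tr X^2$. The map $L_X=i[X,\cdot\,]$ is antisymmetric on $\g$. Define $K(X)=L_X^TL_X=[X,[X,\cdot\,]]\geq0$. For any orthonormal basis $e_a$ of $\g$, the Casimir identities read
\begin{equation}\label{eq:cas}
\sum_aK(e_a)=2N\ ,\qquad\Tr K(X)=2N|X|^2\ .
\end{equation}
We write $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator and Hilbert-Schmidt norms.

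Simon's zero-point estimate~\cite{Simon} gives $H\geq c\,(-\nabla^2+|X|)$ with $c=c(N,D,g)>0$, for all $\mu\geq0$. The spectrum is therefore discrete. The ground state is unique, positive and exponentially decaying, so it is invariant under $SU(N)\times O(D)$ and is also the vacuum of the gauge theory. Eigenvalues and vacuum correlators are continuous as $\mu\downarrow0$ at fixed $N$, $D$, $g$. It thus suffices to treat $\mu>0$, and we do so from now on. (At $\mu=0$, (\ref{eq:slope}) follows from dimensional analysis.)

Let $\nu_\beta$ be the Euclidean path measure of the ungauged model on a circle of length $\beta$. By the Feynman-Kac formula it computes thermal averages of $H$. The action is quadratic in each matrix separately. If all matrices except $X_i$ are frozen, the Langevin equation is
\begin{equation}\label{eq:W}
\frac{dX_i}{dt}=-Q_iX_i+\eta_i\ ,\quad Q_i=-\partial_\tau^2+W_i(\tau)\ ,\quad W_i=\mu^2+g^2\sum_{j\neq i}K(X_j)\ .
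\end{equation}
Its equilibrium is the centered Gaussian measure with covariance $Q_i^{-1}$. This is exactly the conditional law of $X_i$ under $\nu_\beta$, given the other matrices. To \emph{update} $X_i$ will mean to replace it by a fresh sample from this law. Every update preserves $\nu_\beta$. The ansatz of~\cite{HS} amounts to replacing the random mass matrix $W_i(\tau)$ by a number.

We need three facts about $Q=-\partial_\tau^2+W(\tau)$ when $0<\ell^2\leq W(\tau)\leq u^2$. If $Y$ is a Gaussian path on the circle with covariance $Q^{-1}$, then
\begin{equation}\label{eq:cov}
\frac1{2u}\leq\operatorname{Cov}Y(\tau)\leq\frac{\coth(\beta\ell/2)}{2\ell}\ ,\qquad\operatorname{Cov}\big(Y(\tau)-Y(\tau')\big)\leq|\tau-\tau'|\ .
\end{equation}
Both follow by comparison with constant $W$, since inversion reverses operator inequalities. On the line, or on an interval with Dirichlet conditions, the resolvent kernel satisfies
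\begin{equation}\label{eq:ker}
\big\|(Q+s^2)^{-1}(\tau,\tau')\big\|\leq\frac{e^{-a|\tau-\tau'|}}{2a}\ ,\qquad a=\sqrt{\ell^2+s^2}\ .
\end{equation}
Indeed, in the Feynman-Kac formula for $e^{-tQ}$, the ordered exponential of $-W$ has norm at most $e^{-t\ell^2}$.

\section{The two-point function at all couplings}\label{sec:two}

The exact propagator is the average of $Q_1^{-1}$. To bound it from above we must show that $W_1$ rarely has small eigenvalues. The following inequality says that small eigenvalues cost kinetic energy. It is similar in spirit to Dabrowski's bound on commutators in terms of free Fisher information~\cite{Dab}.

\begin{lemma}\label{lem:hardy}
Let $d\geq4$ and $M=\sum_{j=1}^dK(X_j)$. For every $\psi\in H^1(\g^d)$,
\begin{equation}
\int|\nabla\psi|^2\geq\frac{(d-3)^2}{4}\int\Theta\,|\psi|^2\ ,\qquad\Theta=2N\Tr M^{-1}\ .
\end{equation}
\end{lemma}

\begin{proof}
Generic matrices have no common commutant in $\g$, so $M$ is invertible almost everywhere. Where it is, we claim that $\phi=\frac12\log\det M$ satisfies
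\begin{equation}\label{eq:phi}
|\nabla\phi|^2\leq\Theta\ ,\qquad\nabla^2\phi\geq(d-3)\,\Theta\ .
\end{equation}
At a given $X\in\g^d$, choose an orthonormal eigenbasis $e_a$ of $M$, with eigenvalues $\sigma_a$. Let $L_a=L_{e_a}$ act on all $d$ components of $X$. Then $M_{ab}=\langle L_aX,L_bX\rangle$ and $[L_a,L_b]=\sum_cf_{abc}L_c$, with $f$ totally antisymmetric and $\sum_{b,c}f_{abc}^2=2N$. For $Y\in\g^d$, Cauchy-Schwarz and~(\ref{eq:cas}) give
\[
\langle\nabla\phi,Y\rangle=\sum_a\frac{\langle L_aX,L_aY\rangle}{\sigma_a}\leq\Big(\sum_a\frac1{\sigma_a}\Big)^{1/2}\sqrt{2N}\,|Y|\ .
\]
This is the first claim. Next, $\nabla^2M_{ab}=4Nd\,\delta_{ab}$ and $\nabla M_{ab}=-2S_{ab}$, where $S_{ab}=\frac12(L_aL_b+L_bL_a)X$. Hence
\begin{equation}
\nabla^2\phi=d\,\Theta-2S\ ,\qquad S=\sum_{a,b}\frac{|S_{ab}|^2}{\sigma_a\sigma_b}\ ,
\end{equation}
and we must show that $2S\leq3\Theta$.

Split $L_aL_bX$ into parts tangent and normal to the gauge orbit. The overlap $\Gamma_{abc}=\langle L_aL_bX,L_cX\rangle$ is antisymmetric in $b,c$ and obeys $\Gamma_{abc}-\Gamma_{bac}=f_{abc}\sigma_c$. These relations force
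\[
\Gamma_{abc}=\tfrac12f_{abc}(\sigma_b+\sigma_c-\sigma_a)\ .
\]
The normal part $B_{ab}$ is symmetric in $a,b$, because $[L_a,L_b]X$ is tangent. Let $s_1,s_2,s_3$ be the elementary symmetric polynomials of $(\sigma_a,\sigma_b,\sigma_c)$, and put
\[
\cH=4s_2-s_1^2=4\sigma_b\sigma_c-(\sigma_b+\sigma_c-\sigma_a)^2\ .
\]
Pythagoras and the identity $\sum_a|L_aL_bX|^2=2N\sigma_b$ give
\[
|S_{ab}|^2=|B_{ab}|^2+\sum_cf_{abc}^2\frac{(\sigma_a-\sigma_b)^2}{4\sigma_c}\ ,\qquad\sum_a|B_{ab}|^2=\sum_{a,c}f_{abc}^2\frac{\cH}{4\sigma_c}\ .
\]
Since $B$ is symmetric, $\sum|B_{ab}|^2/(\sigma_a\sigma_b)\leq\sum|B_{ab}|^2/\sigma_b^2$. Therefore
\begin{align}
2S&\leq\sum_{a,b,c}\frac{f_{abc}^2}{s_3}\left[\frac{\cH\,\sigma_a}{2\sigma_b}+\frac{(\sigma_a-\sigma_b)^2}{2}\right]\nonumber\\
&=\sum_{a,b,c}\frac{f_{abc}^2}{s_3}\left[\frac{s_2}{3}+\frac{\cH}{12}\Big(\frac{s_1s_2}{s_3}-7\Big)\right]\ .
\end{align}
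In the second line we averaged over permutations of $a,b,c$. This turns $\sigma_a/\sigma_b$ into $\frac16(s_1s_2/s_3-3)$ and $(\sigma_a-\sigma_b)^2$ into $\frac23(s_2-\cH)$. In the same way $\Theta=\sum f_{abc}^2\,s_2/(3s_3)$. So it suffices to show, for any three positive numbers, that
\begin{equation}\label{eq:three}
\cH\,(s_1s_2/s_3-7)\leq8s_2\ .
\end{equation}
This is clear if $\cH\leq0$, because $s_1s_2\geq9s_3$. Suppose $\cH>0$. The three numbers $s_1-2\sigma_a$, $s_1-2\sigma_b$, $s_1-2\sigma_c$ have elementary symmetric polynomials $s_1$, $\cH$ and $\varpi=\cH s_1-8s_3$. Inequality~(\ref{eq:three}) becomes $\varpi s_2/s_3\leq7\cH$, which is clear if $\varpi\leq0$. If $\varpi>0$, all three numbers are positive, since their pairwise sums are. Then $3\varpi s_1\leq\cH^2$ and $9\varpi\leq\cH s_1$, and the latter gives $s_3\geq\cH s_1/9$. With $3s_2\leq s_1^2$ we get $\varpi s_2/s_3\leq\cH$. This proves~(\ref{eq:phi}).

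Finally, let $\chi:\mathbb R\to[0,1]$ be smooth, nondecreasing and zero near $-\infty$. The vector field $A=\frac{d-3}{2}\chi(\phi)\nabla\phi$ is smooth on all of $\g^d$. By~(\ref{eq:phi}),
\[
\nabla\cdot A-|A|^2\geq\tfrac14(d-3)^2\chi(\phi)\,\Theta\ .
\]
Expand $\int|\nabla\psi+A\psi|^2\geq0$ for $\psi\in C_c^\infty$, integrate by parts, and let $\chi\uparrow1$. The general case follows by density and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Start at finite $\beta$, and put $x=\langle|X_1|^2\rangle/n$, $p=\langle|P_1|^2\rangle/n$ and $M=\sum_{j\neq1}K(X_j)$. By $SU(N)$ and time translation invariance, the following averages are constant multiples of the identity:
\[
\E\,W_1(\tau)=\mu^2+2\lambda dx\ ,\qquad\E\,\big(g^2M(\tau)\big)^{-1}\equiv1/b\ .
\]
Apply Lemma~\ref{lem:hardy} in the variables $X_2,\dots,X_D$ to each eigenfunction of $H$, and take the thermal average. This gives $dnp\geq\frac14(d-3)^2\cdot2\lambda n/b$, that is, $b\geq\theta^2\lambda d/(2p)$.

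Let $f$ be a normalized real Fourier mode of frequency $\omega$. The propagator at this frequency is $\E\langle f,Q_1^{-1}f\rangle$, which is at least $1/\E\langle f,Q_1f\rangle$ by Jensen's inequality. For an upper bound, put $a=\omega^2+\mu^2$ and use
\[
\langle f,Q_1^{-1}f\rangle=\sup_y\left\{2\langle f,y\rangle-\langle y,(-\partial_\tau^2+\mu^2)y\rangle-\langle y,g^2My\rangle\right\}\ .
\]
Split $f=\frac{a}{a+b}f+\frac{b}{a+b}f$, pair the two pieces with the two quadratic forms, and maximize separately. The result is
\[
\langle f,Q_1^{-1}f\rangle\leq\frac{a+b^2\langle f,(g^2M)^{-1}f\rangle}{(a+b)^2}\ ,
\]
whose average is $1/(a+b)$. Letting $\beta\to\infty$, we obtain in the vacuum
\begin{equation}\label{eq:sand}
\frac{1}{\omega^2+\mu^2+2\lambda dx}\leq\widetilde G(\omega)\leq\frac{1}{\omega^2+\mu^2+\theta^2\lambda d/(2p)}\ .
\end{equation}

Integrating the left inequality over $\omega$ gives $4x^2(\mu^2+2\lambda dx)\geq1$. This is the known bound $x\geq1/2m$~\cite{LZ}. The virial theorem and the Gaussian trial state of frequency $m$ give, for the ground state energy $E_0$,
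\[
\frac{3p+\mu^2x}{4}=\frac{E_0}{nD}\leq\frac m4+\frac{\mu^2}{4m}+\frac{\lambda d}{8m^2}=\frac{3m}{8}+\frac{\mu^2}{8m}\ .
\]
Hence $p\leq m/2$, and~(\ref{eq:sand}) yields $\widetilde G\leq1/(\omega^2+m_-^2)$. Integrating gives $x\leq1/2m_-$, and inserting this in~(\ref{eq:sand}) gives the lower bound on $\widetilde G$. Finally, $m_-\geq\theta m$ by~(\ref{eq:m}).
\end{proof}

\section{The effective mass at large $D$}\label{sec:mass}

Averages of $W_i$ do not suffice for a gap, since a single soft mode is invisible in them at large $N$. We need to control every eigenvalue. From now on we use units with $m=1$, so that
\begin{equation}\label{eq:units}
\mu^2+\lambda d=1\ ,\qquad0<\mu\leq1\ .
\end{equation}
The letters $c,C$ denote positive constants that may depend on $\epsilon$, but never on $N$, $D$, $\mu$ or $\beta$. For an interval $I$, let $q(I)$ be the $\nu_\beta$-probability that $W_i(\tau)$ has an eigenvalue outside $I$ at some time $\tau$. It does not depend on $i$.

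\begin{proposition}\label{prop:mass}
Let $I_r=[r^{-1},r^{3/2}]$. There is an absolute constant $r_0$ such that, for $D$ above an absolute constant, $\beta\geq1$ and $r\geq r_0$,
\begin{equation}\label{eq:coarse}
q(I_r)\leq\beta\,r^{-Nd/200}\ .
\end{equation}
If $D$ and $\beta$ exceed constants depending only on $\epsilon$, then
\begin{equation}\label{eq:fine}
q\big([(1+\epsilon)^{-1},1+\epsilon]\big)\leq\beta\,e^{-cND}\ .
\end{equation}
\end{proposition}

The mechanism is a negative feedback. A mass matrix of size $w$ produces matrices with variance of order $w^{-1/2}$, and at $\mu=0$ these produce a new mass matrix of size $w^{-1/2}$. Iteration drives $w$ to $1$ from any starting point.

To make this precise, fix $I=[\ell^2,u^2]$. Start from a sample of $\nu_\beta$ and update $X_1,\dots,X_d$ in turn. At step $j$, let $Y_j$ be the new $X_j$ if the current $W_j$ has its spectrum in $I$ at all times. Otherwise let $Y_j$ be an independent free path of mass $\ell$. Given the history $\cF_{j-1}$ before step $j$, the path $Y_j$ is centered Gaussian and obeys~(\ref{eq:cov}). Define
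\[
\cK(\tau)=\frac1{Nd}\sum_{j=1}^dK(Y_j(\tau))\ ,\qquad\overline\cK(\tau)=\frac1{Nd}\sum_{j=1}^d\E\big[K(Y_j(\tau))\,\big|\,\cF_{j-1}\big]\ .
\]
Every intermediate configuration has law $\nu_\beta$. So, outside an event of probability $d\,q(I)$, the final value of $W_D$ is $\mu^2+(1-\mu^2)\cK$. For any interval $I'$ containing $1$, it follows that
\begin{equation}\label{eq:rec}
q(I')\leq d\,q(I)+\Pr\{\operatorname{spec}\cK(\tau)\not\subset I'\text{ for some }\tau\}\ .
\end{equation}
Let $v_-$ and $v_+$ be lower and upper bounds on the conditional covariances of the $Y_j(\tau)$. By~(\ref{eq:cas}), $2v_-\leq\overline\cK\leq2v_+$. The Appendix proves two estimates on the fluctuations of $\cK$, with absolute constants.

\begin{lemma}\label{lem:conc}
Let $s\geq1/d$. Each of the following holds with probability at least $1-e^{-sNd}$.
\begin{enumerate}
\item[(a)] At a given time, $\|\cK-\overline\cK\|\leq Cv_+\sqrt{s(1+s)}$.
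\item[(b)] On a given time interval of length $h$, the square roots of the ordered eigenvalues of $\cK$ vary by at most $C\sqrt{(1+s)h}$.
\end{enumerate}
\end{lemma}

Part (a) gives no lower bound on $\cK$ when $v_+\gg v_-$, as happens far along a flat direction. That case needs a separate argument.

\begin{lemma}\label{lem:small}
Let $v_-=\frac12r^{-3/4}$ and $d\geq1000$, with $r$ above an absolute constant. At a given time, the probability that $\|\cK\|\leq r^2$ while $\cK$ has an eigenvalue below $4r^{-9/10}$ is at most $r^{-Nd/100}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Take $I=I_r$ with $r$ large. By~(\ref{eq:cov}) and $\coth y\leq1+1/y$, we may use $v_-=\frac12r^{-3/4}$ and $v_+=2r$. Choose a grid of at most $2\beta r^2$ times with spacing at most $r^{-2}$, and take $s=\log r$. Outside an event of probability $6\beta r^{2-Nd/100}\leq\beta r^{-Nd/200}$, the two lemmas show that
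\[
4r^{-9/10}\leq\cK\leq Cr(1+\log r)\leq\tfrac14r^{27/20}
\]
on the grid, and that the square roots of the eigenvalues move by less than $r^{-9/20}$ between grid points. Thus~(\ref{eq:rec}) gives
\[
q(I_{r^{9/10}})\leq d\,q(I_r)+\beta\,r^{-Nd/200}\ .
\]
Iterate this along $r_k=r^{(10/9)^k}$. At fixed $N,D,\beta$ and $\mu>0$, the remainder $d^kq(I_{r_k})$ tends to zero, because $W_i\geq\mu^2$ and $\E\sup_\tau\|W_i\|<\infty$. Since $(10/9)^k\geq1+k/9$,
\[
q(I_r)\leq\beta\,r^{-Nd/200}\sum_{k\geq1}\big(d\,r^{-Nd/1800}\big)^k\ .
\]
The sum is at most $1$ for large $d$, which proves~(\ref{eq:coarse}). Note that $\mu$ has dropped out.

Now take $I=[r^{-1},r]$ with $1+\epsilon\leq r\leq r_0^{3/2}$. By~(\ref{eq:cov}),
\[
r^{-1/2}\leq\overline\cK\leq r^{1/2}\coth\big(\beta/(2\sqrt r)\big)\ .
\]
Choose $s$ and $h$ small, and then $\beta$ and $d$ large, all in terms of $\epsilon$. Lemma~\ref{lem:conc} on a grid of spacing at most $h$ gives
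\[
q([r^{-3/4},r^{3/4}])\leq d\,q([r^{-1},r])+C\beta e^{-sNd}\ .
\]
Starting from $r=r_0^{3/2}$, where~(\ref{eq:coarse}) applies, at most $C$ steps bring $r$ below $1+\epsilon$. The factor $Cd^C$ so accumulated is absorbed in the exponential, and~(\ref{eq:fine}) follows.
\end{proof}

We also need moments. If $W_i\geq1/r$ at all times, with $r\geq1$, the conditional covariance of $X_i(\tau)$ is at most $2r$. Integrating the tail~(\ref{eq:coarse}) therefore gives, for large $D$,
\begin{equation}\label{eq:mom}
\E|X_i(\tau)|^8\leq Cn^4\qquad\text{for }1\leq\beta\leq e^{\sqrt{ND}}\ .
\end{equation}

\section{Mass gap and strong coupling}\label{sec:gap}

We now prove Theorem~\ref{thm:gap}. We drive two copies of the system, on circles of different lengths, with the same noise. We show that the updates pull the copies together, in the spirit of Dobrushin's uniqueness argument~\cite{Dob}. The thermal energy is then nearly independent of the length of the circle, and this forces a gap.

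Put $u^2=\ell^{-2}=1+\epsilon$ and
\begin{equation}
\gamma=\frac{2u^2}{\pi\ell^2(\ell^2-\kappa^2)^{3/2}}\ .
\end{equation}
At $\epsilon=0$ and $\kappa=\frac12$ this equals $16/(3\sqrt3\,\pi)<1$. Decreasing $\epsilon$ if necessary, we can therefore fix $\kappa\in(\frac12,\ell)$ with $\gamma<1$. The two circles have lengths
\[
\beta=\sqrt{ND}\ ,\qquad\beta'=e^\beta\ .
\]
Any fixed polynomial in $N$ and $D$ is then at most $C\beta^C$. For large $D$, the failure probability in~(\ref{eq:fine}) is at most $e^{-c\beta^2}$ on both circles, and~(\ref{eq:mom}) holds on both.

\paragraph{Coupled updates.}
Let $X$ and $X'$ have laws $\nu_\beta$ and $\nu_{\beta'}$. We compare them on $J=[-\beta/2,\beta/2]$ through
\[
\mathcal E=\E\sum_i\|X_i-X_i'\|_w^2\ ,\qquad\|f\|_w^2=\int_Jw^2|f|^2\,d\tau\ ,\qquad w=e^{-\kappa|\tau|}\ .
\]
Pick $i$ uniformly at random and update both $X_i$ and $X_i'$ as follows. First draw their values outside the interior of $J$ from the respective conditional laws. For $X_i$ this is a single value, as the ends of $J$ are identified. Then set, on $J$,
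\[
X_i=h+Q^{-1/2}\xi\ ,\qquad X_i'=h'+Q'^{-1/2}\xi\ .
\]
Here $Q,Q'$ are the operators~(\ref{eq:W}) with Dirichlet conditions on $J$. The functions $h,h'$ solve the corresponding homogeneous equations with the boundary values just drawn, and $\xi$ is a fresh white noise common to both copies. Each copy undergoes a correct update, so its law is unchanged.

Suppose that $W_i$ and $W_i'$ both have spectrum in $[\ell^2,u^2]$. Averaging over $\xi$ gives
\begin{equation}\label{eq:split}
\E_\xi\|X_i-X_i'\|_w^2=\|h-h'\|_w^2+\big\|w\,(Q^{-1/2}-Q'^{-1/2})\big\|_\HS^2\ .
\end{equation}
Since $\partial_\tau^2|h|\geq\ell^2|h|$, the maximum principle gives
\[
|h(\tau)|\leq2e^{-\ell(\beta/2-|\tau|)}\max|X_i(\pm\beta/2)|\ ,
\]
and likewise for $h'$. As $\kappa<\ell$, the first term of~(\ref{eq:split}) contributes at most $Cn\,e^{-\kappa\beta}$ on average.

For the second term, write $\delta W=W_i'-W_i$, $\mathcal R_s=(Q+s^2)^{-1}$, $\mathcal R'_s=(Q'+s^2)^{-1}$ and $a^2=\ell^2+s^2$. Then
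\[
w\,(Q^{-1/2}-Q'^{-1/2})=\frac2\pi\int_0^\infty\big(w\mathcal R_sw^{-1}\big)\big(w\,\delta W\,\mathcal R_s'\big)\,ds\ .
\]
For $f$ vanishing at the ends of $J$,
\[
\langle wf,(Q+s^2)w^{-1}f\rangle=\int_J\left(|\partial_\tau f|^2+\langle f,(W_i+s^2-\kappa^2)f\rangle\right)\geq(a^2-\kappa^2)\int_J|f|^2\ .
\]
So the first factor has operator norm at most $1/(a^2-\kappa^2)$. By~(\ref{eq:ker}), the second has squared Hilbert-Schmidt norm at most $(4a^3)^{-1}\int_Jw^2\|\delta W\|_\HS^2$. Now apply Cauchy-Schwarz in $s$, using
\[
\int_0^\infty\frac{ds}{(a^2-\kappa^2)^2}=\frac{\pi}{4(\ell^2-\kappa^2)^{3/2}}\ ,\qquad\int_0^\infty\frac{ds}{a^3}=\frac1{\ell^2}\ .
\]
We find
\begin{equation}\label{eq:sqrt}
\big\|w\,(Q^{-1/2}-Q'^{-1/2})\big\|_\HS^2\leq\frac{\gamma}{8u^2}\int_Jw^2\|\delta W\|_\HS^2\ .
\end{equation}
Next, $W_i=\mu^2+A^TA$ with $A=g\,(L_{X_j})_{j\neq i}$ and $\|A\|\leq u$, and similarly for $W_i'$. By~(\ref{eq:cas}),
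\begin{equation}\label{eq:dW}
\|\delta W\|_\HS^2\leq4u^2\|A-A'\|_\HS^2=8\lambda u^2\sum_{j\neq i}|X_j-X_j'|^2\ .
\end{equation}

The event on which $W_i$ or $W_i'$ leaves $[\ell^2,u^2]$ contributes at most $Cn\,e^{-c\beta^2}$, by Cauchy-Schwarz and~(\ref{eq:mom}). Average~(\ref{eq:split})--(\ref{eq:dW}) over $i$ and use $\lambda d\leq1$. One coupled update then gives
\[
\mathcal E_{\rm new}\leq\Big(1-\frac{1-\gamma}{D}\Big)\mathcal E+Cn\,e^{-\kappa\beta}\ .
\]
Both marginal laws are stationary, so this can be iterated indefinitely. We obtain a joint law of $X$ and $X'$ for which
\begin{equation}\label{eq:close}
\mathcal E\leq C\beta^Ce^{-\kappa\beta}\ .
\end{equation}

\paragraph{The gap.}
Let $U(\beta)$ be the thermal energy and $z(\beta)=\Tr e^{-\beta(H-E_0)}$. By the virial theorem, $U$ is the average of $F=\mu^2|X|^2+3V$ at any one time, where $|X|^2=\sum_i|X_i|^2$. In our units $g^2\leq1$, so $|\nabla F|\leq C(|X|+|X|^3)$. Averaging over $\tau\in[0,1]$ and using~(\ref{eq:mom}) and~(\ref{eq:close}), we get
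\[
|U(\beta)-U(\beta')|\leq C\beta^Ce^{-\kappa\beta/2}\ .
\]

We next replace $U(\beta')$ by $E_0$. Since $U$ is decreasing,
\[
(\beta'-\beta)\big(U(\beta')-E_0\big)\leq\int_\beta^\infty\big(U(b)-E_0\big)\,db=\log z(\beta)\ .
\]
The right side is at most the thermal entropy. Let $H_0$ be the oscillator Hamiltonian of unit frequency, for which $\Tr e^{-H_0}<1$. By the Gibbs variational principle, the entropy is at most $\langle H_0\rangle\leq U(\beta)+\frac12\langle|X|^2\rangle$, and this is at most $C\beta^C$ by~(\ref{eq:mom}). Hence $U(\beta')-E_0\leq C\beta^Ce^{-\beta}$, and
\begin{equation}\label{eq:thermal}
\Delta\Big(1-\frac1{z(\beta)}\Big)\leq U(\beta)-E_0\leq C\beta^Ce^{-\kappa\beta/2}\ .
\end{equation}

This estimate alone would allow a nearly degenerate vacuum, which we exclude by continuity. Suppose that $\Delta=\frac14$ for some $\mu\in(0,1]$. Then $z\geq1+e^{-\beta/4}$, so the left side of~(\ref{eq:thermal}) is at least $\frac18e^{-\beta/4}$. Since $\kappa>\frac12$ and $\beta\geq\sqrt{2D}$, this is impossible once $D$ exceeds a constant independent of $N$ and $\mu$. At fixed $N$ and $D$, the min-max principle shows that $\Delta$ is continuous along the family~(\ref{eq:units}). It equals $1$ at the free point $\mu=1$. Therefore $\Delta>\frac14$ on the whole family. Inserting this in~(\ref{eq:thermal}) also gives $z(\beta)\leq2$.

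\paragraph{The mass in the two-point function.}
Let $\Pi$ be the reflection $X_1\to-X_1$. Its conjugates generate $O(D)$, so every nontrivial representation contains a $\Pi$-odd state. Thus $\Delta_*$ is the lowest $\Pi$-odd excitation energy. Inserting $\Pi$ in the thermal trace makes $X_1$ antiperiodic, and integrating out $X_1$ gives
\[
\langle\Pi\rangle=\E\left(\frac{\det Q_1^{\rm per}}{\det Q_1^{\rm anti}}\right)^{1/2}\ .
\]
Extend $W_1$ periodically to the line, and let $\mathcal R_s$ now be the resolvent there. If $W_1\geq\ell^2$, the method of images and~(\ref{eq:ker}) give
\begin{align*}
\log\frac{\det Q_1^{\rm anti}}{\det Q_1^{\rm per}}&=2\sum_{k\in2\mathbb Z+1}\int_0^\infty d(s^2)\int_0^\beta d\tau\,\Tr\mathcal R_s(\tau,\tau+k\beta)\\
&\leq4n\sum_{k=1,3,\dots}\frac{e^{-k\beta\ell}}{k}=2n\log\coth\frac{\beta\ell}{2}\ .
\end{align*}
The ratio of determinants is always positive, so $\langle\Pi\rangle\geq(1-e^{-c\beta^2})\tanh^n(\beta\ell/2)$. The odd states have total thermal weight $\frac12(1-\langle\Pi\rangle)$. Since $z\leq2$,
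\[
e^{-\beta\Delta_*}\leq1-\langle\Pi\rangle\leq2n\,e^{-\beta\ell}+e^{-c\beta^2}\ .
\]
Hence $\Delta_*\geq\ell-C\beta^{-1}\log\beta\geq1-\epsilon$ for large $D$.

Restore $m$ and write $G(\tau)=\int e^{-E|\tau|}d\rho(E)$. The positive measure $\rho$ is supported in $[\Delta_*,\infty)$ and has total weight $x\geq1/2m$. The canonical commutation relations give $\int E\,d\rho=\frac12$. It follows, as in~\cite{LZ}, that $\Delta_*\leq1/2x\leq m$, which completes~(\ref{eq:gap}). Jensen's inequality and the support condition give
\[
x\,e^{-|\tau|/2x}\leq G(\tau)\leq x\,e^{-\Delta_*|\tau|}\ .
\]
Together with $1/2m\leq x\leq1/2\Delta_*$, this proves~(\ref{eq:decay}).

\paragraph{Dependence on the coupling.}
Let $O=|X|^2$. First order perturbation theory and the sum rule $\sum_k(E_k-E_0)|O_{k0}|^2=\frac12\langle|\nabla O|^2\rangle=2\langle O\rangle$ give
\[
0\leq-\frac{\partial\langle O\rangle}{\partial\mu^2}=\sum_{k\geq1}\frac{|O_{k0}|^2}{E_k-E_0}\leq\frac{2\langle O\rangle}{\Delta^2}\leq\frac{32\langle O\rangle}{m^2}\ .
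\]
At fixed $N$ and $D$, the product $\mu R^2$ depends only on $\lambda/\mu^3$. Hence $1+3\lambda\partial_\lambda\log R^2=-2\mu^2\partial_{\mu^2}\log R^2$, and~(\ref{eq:slope}) follows. This completes the proof of Theorem~\ref{thm:gap}.\qed

\section{Conclusion and outlook}\label{sec:conc}

We have put error bounds on the effective mass description of bosonic Matrix theory. For $D\geq5$ it gives the propagator and the size of the vacuum with relative error $O(1/D)$, whatever the rank and the coupling. For large fixed $D$, the theory has a gap of order $m$ uniformly in $N$, including at $\mu=0$, where the classical potential has flat directions.

In that range of $D$, the bend in $R^2$ at zero temperature involves no closing gap, no jump and no divergent susceptibility. A bend is already present in the smooth solution of~(\ref{eq:m}), near $\lambda d\sim\mu^3$. Our bounds do not exclude weaker non-analyticities at $N=\infty$. They also say nothing against the deconfinement transition at finite temperature~\cite{MMM,FO}, which involves the holonomy of the gauge field. The circles used here carry no holonomy and serve only to probe the vacuum spectrum.

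The most immediate open problem is to lower $D_0$ to $9$, which would need much sharper estimates than those of Section~\ref{sec:mass}. A second is to include the holonomy and prove that the gauged theory confines at low temperature. The supersymmetric theory needs other ideas: fermions destroy the conditional Gaussian structure, and that theory has no gap.

\appendix
\section{Appendix: Random matrix estimates}

Write $\cK=\cD^T\cD$, where $\cD=(Nd)^{-1/2}(L_{Y_j})_{j\leq d}$ maps $\g$ to $\g^d$. All constants in this appendix are absolute.

We use one published inequality, due to Haagerup and Thorbj\o rnsen~\cite{HT}, in the form that Pisier~\cite{Pisier} derives with a result of Buchholz~\cite{Buch}. Let $Z_j$ be independent $N\times N$ matrices with independent standard complex Gaussian entries. For fixed Hermitian matrices $a_j$ and any even $p\geq2$,
\begin{equation}\label{eq:HT}
\E\Tr\Big|\sum_jZ_j\otimes a_j\Big|^p\leq\E\Tr|Z_1|^p\ \Tr\Big(\sum_ja_j^2\Big)^{p/2}\ .
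\end{equation}
We also use the standard net bound. If $T$ is a centered Gaussian $k\times k'$ matrix with $\E|\langle y,Ty'\rangle|^2\leq\Lambda^2$ for all unit vectors $y,y'$, then
\begin{equation}\label{eq:net}
(\E\|T\|^p)^{1/p}\leq C\Lambda\sqrt{k+k'+p}\ .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Put $p=sNd\geq N$. We show that
\begin{equation}\label{eq:Lp}
\big(\E\|\cK-\overline\cK\|^p\big)^{1/p}\leq Cv_+\sqrt{s(1+s)}\ .
\end{equation}
Part (a) then follows from Markov's inequality. We may round $p$ up to an even integer, and rescale so that $v_+=1$.

The $Y_j$ are dependent, and we remove the dependence by the usual device of completing each one to a standard Gaussian. Let $\Sigma_j\leq1$ be the conditional covariance of $Y_j$. Take standard Gaussians $\zeta_j\in\g$, independent of each other and of $\cF_d$, and put $\Phi_j=Y_j+(1-\Sigma_j)^{1/2}\zeta_j$. Given $\cF_{j-1}$ and $\zeta_1,\dots,\zeta_{j-1}$, the matrix $\Phi_j$ is a standard Gaussian. So the $\Phi_j$ are independent. Since $K$ is quadratic, (\ref{eq:cas}) gives
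\[
Nd\,(\cK-\overline\cK)=\E\Big[\sum_j\big(K(\Phi_j)-2N\big)\,\Big|\,\cF_d\Big]\ .
\]
By Jensen's inequality, applied twice, it suffices to bound the $L^p$ norm of $\|\sum_j(K(\Phi_j)-K(\Phi_j'))\|$, where $\Phi'$ is an independent copy of $\Phi$. Adding independent trace parts does not change $K$, so we may take all these matrices from the Gaussian unitary ensemble (GUE).

The matrices $A_j=(\Phi_j+\Phi_j')/\sqrt2$ and $B_j=(\Phi_j-\Phi_j')/\sqrt2$ are again independent GUE matrices, and
\[
K(\Phi_j)-K(\Phi_j')=\operatorname{ad}_{A_j}\operatorname{ad}_{B_j}+\operatorname{ad}_{B_j}\operatorname{ad}_{A_j}\ ,\qquad\operatorname{ad}_A=A\otimes1-1\otimes A^T\ .
\]
Expanding and summing over $j$ gives eight terms. The norm of each is distributed as $\|\sum_jA_jB_j\|$ or as $\|\sum_jA_j\otimes B_j\|$. Condition on $B$, and let $\Lambda^2=\|\sum_jB_j^2\|$. Both quantities then have $L^p$ norm at most $C\sqrt p\,\Lambda$. For the first this is~(\ref{eq:net}). For the second, write $A_j=(Z_j+Z_j^\dagger)/\sqrt2$ and use~(\ref{eq:HT}), (\ref{eq:net}) and $N^{2/p}\leq C$. Finally, $\Lambda$ is the norm of the $Nd\times N$ matrix formed by stacking the $B_j$. By~(\ref{eq:net}), its $L^p$ norm is at most $C\sqrt{Nd+p}$. This proves~(\ref{eq:Lp}).

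For (b), apply~(\ref{eq:Lp}) to the increments $Y_j(\tau)-Y_j(\tau')$, whose conditional covariances are at most $|\tau-\tau'|$ by~(\ref{eq:cov}). This gives
\[
\big(\E\|\cD(\tau)-\cD(\tau')\|^{2p}\big)^{1/2p}\leq C\sqrt{(1+s)|\tau-\tau'|}\ .
\]
Subdivide the interval dyadically. The largest increment at level $k$ has $L^{2p}$ norm at most $C\,2^{k/2p}\sqrt{(1+s)h2^{-k}}$, and these bounds are summable because $2p\geq4$. So the oscillation of $\cD$ has $L^{2p}$ norm at most $C\sqrt{(1+s)h}$. Singular values are $1$-Lipschitz in the operator norm, and Markov's inequality gives (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
For $1\leq k\leq N/2$, put $k^+=\lceil3k/2\rceil$. Consider mutually orthogonal projections $P,P'$ on $\mathbb C^N$, of ranks $k$ and $k'=N-k^++1\geq N/4$. Define
\[
T(P,P')=\sum_j\|P'Y_jP\|_\HS^2=\sum_j\|P'[Y_j,P]\|_\HS^2\ .
\]
We first prove a Cheeger-type implication, with an absolute constant $c_0>0$:
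\begin{equation}\label{eq:exp}
T(P,P')\geq\eta\,kNd\ \text{ for all such }k,P,P'\quad\Longrightarrow\quad\cK\geq c_0\eta\ .
\end{equation}
Take $y\in\g$ and work in its eigenbasis, with $y_1\geq\dots\geq y_N$. Then
\[
Nd\,\langle y,\cK y\rangle=2\sum_{a<b}(y_a-y_b)^2\sum_j|(Y_j)_{ab}|^2\ .
\]
Let $k_0=1$ and $k_{i+1}=k_i^+$, stopping at the first term above $N/2$. Put $\delta_i=y_{k_i}-y_{k_{i+1}}\geq0$. The quantity $(y_a-y_b)^2$ is at least the sum of $\delta_i^2$ over those $i$ with $a\leq k_i$ and $b\geq k_{i+1}$. The hypothesis therefore gives $\langle y,\cK y\rangle\geq2\eta\sum_ik_i\delta_i^2$. With the median $y_*=y_{\lfloor N/2\rfloor+1}$, we also have
\[
\sum_a(y_a-y_*)_+^2\leq\sum_ik_i\Big(\sum_{i'\geq i}\delta_{i'}\Big)^2\leq C\sum_ik_i\delta_i^2\ .
\]
The first step uses $k_{i+1}-k_i\leq k_i$. The second is Young's convolution inequality, with $k_i\leq(2/3)^{i'-i}k_{i'}$. The same argument for $-y$ bounds $\sum_a(y_*-y_a)_+^2$, since $y_{\lceil N/2\rceil}\geq y_*$. As $y$ is traceless, $|y|^2\leq\sum_a(y_a-y_*)^2$, and~(\ref{eq:exp}) follows.

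Now take $\eta=4r^{-9/10}/c_0$ and fix $P,P'$. Given $\cF_{j-1}$, the quantity $2\|P'Y_jP\|_\HS^2$ is the squared length of a centered Gaussian vector in $\mathbb R^{2kk'}$ with covariance at least $v_-$. Hence
\[
\E\big[e^{-\|P'Y_jP\|_\HS^2/\eta}\,\big|\,\cF_{j-1}\big]\leq(\eta/v_-)^{kk'}\ .
\]
Here $\eta/v_-=Cr^{-3/20}$. Successive conditioning and Markov's inequality give, for large $r$,
\[
\Pr\{T(P,P')\leq4\eta kNd\}\leq\big(e^{16}\eta/v_-\big)^{kNd/4}\leq r^{-kNd/40}\ .
\]

It remains to cover all pairs. A pair is specified by an $N\times(k^+-1)$ isometry whose first $k$ columns span the range of $P$ and whose columns together span the range of $1-P'$. These isometries lie in the unit ball of a real space of dimension at most $4Nk$. They therefore have an $r^{-2}$-net in operator norm with at most $(3r^2)^{4Nk}\leq r^{12Nk}$ points. Moving to the nearest net point changes $P'$ by at most $2r^{-2}$ in operator norm, and $P$ by at most $Cr^{-2}\sqrt k$ in Hilbert-Schmidt norm. If $\|\cK\|\leq r^2$, the commutator form of $T$ shows that $\sqrt T$ changes by at most $Cr^{-1}\sqrt{kNd}\leq\sqrt{\eta kNd}$.

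So, when $\|\cK\|\leq r^2$, the hypothesis of~(\ref{eq:exp}) holds provided that $T>4\eta kNd$ at every net point. For $d\geq1000$, this fails with probability at most
\[
\sum_{k\geq1}r^{12Nk-kNd/40}\leq r^{-Nd/100}\ .\qedhere
\]
\end{proof}

\end{document}
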